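\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\alg}{{\operatorname{alg}}}
\newcommand{\sep}{{\operatorname{sep}}}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pdeg}{\operatorname{pdeg}}
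\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[Regular genus-one curves as torsors]
{Regular genus-one curves as torsors over quasi-elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every genus-one curve that is regular but not smooth is a torsor over a quasi-elliptic curve, for a twisted form of $\mu_p^r$ defined over the ground field. It follows that these curves have no geometric moduli: for given $p$ and $r$, all of them are twisted forms of one explicit curve over the prime field. We determine which of Schr\"oer's standard models admit regular twisted forms. Over separably closed fields we give equations for all the curves, with a necessary and sufficient criterion for regularity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The generic fiber of a genus-one fibration on a normal variety is a regular proper curve $Y$ with $h^0(\O_Y)=h^1(\O_Y)=1$ over a field $F$. In characteristic $p>0$ it need not be smooth. If it is non-smooth and geometrically reduced, it is \emph{quasi-elliptic}, that is, a regular twisted form of the cuspidal cubic. Such curves were described by Queen \cite{Queen}, and they enter the classification of surfaces through the work of Bombieri and Mumford \cite{BM}. Over bases of dimension at least two, $Y$ can also be geometrically non-reduced. This is measured by the embedding dimension $r\geq 0$ of $Y\otimes F^\alg$ at its generic point.

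Several constraints on non-smooth $Y$ are known. Schr\"oer \cite{S10} showed that the $p$-degree of $F$, defined by $[F:F^p]=p^{\pdeg(F)}$, is at least $r+1$. The canonical bundle formulas of Patakfalvi and Waldron \cite{PW}, Tanaka \cite{Tanaka}, and Ji and Waldron \cite{JW} imply $p\leq 3$. Normalized base-changes of $Y$ are analyzed by Chen, Wang and Zhang in \cite{CWZ}, Section 4.

The most precise description so far is due to Schr\"oer \cite{S22}. He introduced \emph{standard models} $C^{(i)}_{r,F,\Lambda}$, obtained by pinching the projective line over $R=F[W_1,\ldots,W_r]/(W_1^p,\ldots,W_r^p)$ along a subalgebra $\Lambda$ of $R[\epsilon]$ or $R\times R$. His main theorem says that a Frobenius base-change of $Y$ is a standard model, where $i\in\{0,1\}$ for $p=3$ and $i\in\{0,1,2,(1,1)\}$ for $p=2$. His second theorem gives, for each such $i$, some $\Lambda$ for which a regular twisted form exists. The subalgebras $\Lambda$ vary in families, and it remained open which of them occur and how many different curves they yield. It is suggested in loc.\ cit.\ that, because of these moduli, $Y$ itself is usually not a twisted form of a standard model. The problem of finding equations is also raised there.

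The goal of this paper is to settle these questions. Let $R_r$ be the divided power algebra with basis $t^{[0]},\ldots,t^{[p^r-1]}$ and derivation $\partial t^{[n]}=t^{[n-1]}$. Write $C_r$ for the curve obtained by pinching $\PP^1_{R_r}$ along $\{f+\partial(f)\epsilon\mid f\in R_r\}$. It is defined over $\FF_p$, and $C_0$ is the cuspidal cubic. Our main result holds over arbitrary ground fields:

\begin{maintheorem}
(see Thm.\ \ref{structure})
Let $Y$ be a regular non-smooth genus-one curve over $F$, with invariant $r$. Then:
\begin{enumerate}
\item Some twisted form $G$ of $\mu_p^r$ acts freely on $Y$, and $Y/G$ is quasi-elliptic.
\item The curve $Y$ is a twisted form of $C_r$.
\end{enumerate}
\end{maintheorem}

So for given $p$ and $r$ there is just one geometric fiber. By spreading out, every genus-one fibration on a normal variety with non-smooth generic fiber factors, over a dense open set of the base, into an infinitesimal torsor and a quasi-elliptic fibration. The existence problem has the following answer:

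\begin{maintheorem}
(see Thms.\ \ref{existence} and \ref{recognition})
A standard model $C=C^{(i)}_{r,F,\Lambda}$ has a regular twisted form if and only if $p\leq 3$, the symbol $i$ is in the above list, $\pdeg(F)\geq r+1$, and $\omega_C\simeq\O_C$.
\end{maintheorem}

The last condition is equivalent to an explicit open condition on $\Lambda$. All symbols $i$ in the list lead to the same curve $C_r$, so $i$ is not an invariant. For $i=(1,1)$, the bound $\pdeg(F)\geq r+2$ from \cite{S22} drops to the optimal $r+1$. We also obtain equations:

\begin{maintheorem}
(see Thm.\ \ref{equations})
Over a separably closed field, the function field of each regular non-smooth genus-one curve is given by
$$
\begin{array}{lll}
y^2=x^3+a, & w_j^3=c_j(y-y_j) & \text{for $p=3$,}\\
y^2=x^3+ax+b, & w_j^2=c_j(x-x_j) & \text{for $p=2$,}
\end{array}
$$
where $(x_j,y_j)$, $1\leq j\leq r$ are $\FF_p$-linearly independent rational points on the cubic. For $p=3$, the torsor defined by such equations is regular if and only if $a,c_1,\ldots,c_r$ are $p$-independent.
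\end{maintheorem}

There is a similar criterion for $p=2$. The quotient $Y/G$ involves a choice, and we do not decide when two systems of equations give isomorphic curves over $F$.

Our method is to pass to quotients of $Y$ over $F$, and it is independent of the main theorems of \cite{S22}. The Lie algebra of global vector fields has dimension at least $2p^{r+1}/(p-1)$, whereas its subalgebras of nilpotent vector fields have dimension at most $r+5$. For $r\geq1$ this forces a free action of $\mu_p$, and one can proceed by induction. The resulting torsors over the cuspidal cubic correspond to finite subgroups of $\GG_a$. These subgroups have moduli, but the underlying curves do not. The reason is a classical fact from the theory of modular Lie algebras: the Zassenhaus algebra attached to such a subgroup depends only on its order (Ree \cite{Ree}, compare Wilson \cite{Wilson}).

\medskip
The paper is organized as follows. Section \ref{Generalities} contains preliminaries on inseparable quotients, and Section \ref{Formulation} the precise statements. In Section \ref{Nilpotent} we bound algebras of nilpotent vector fields, and in Section \ref{Quotients} we construct the quasi-elliptic quotient. Section \ref{Derivations} identifies the torsors over the cuspidal cubic. In Section \ref{Constructions} we construct regular torsors, and in Section \ref{Standard} we analyze the standard models. The proofs are completed in Section \ref{Proof}.

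\section{Generalities on quotients and torsors}
\label{Generalities}

Fix a ground field $F$ of characteristic $p>0$. A \emph{curve} is a proper $F$-scheme of pure dimension one. It has \emph{genus} $g$ if $h^0(\O)=1$ and $h^1(\O)=g$. Dimensions and degrees are taken over $F$, and torsors refer to the fppf topology. We write $\Theta_Y$ for the dual of $\Omega^1_{Y/F}$, and $Y^{(p^e)}$ for the base-change under the $e$-fold Frobenius of $F$. Two schemes are \emph{twisted forms} of each other if they become isomorphic over some field extension. We freely use the correspondence between restricted Lie algebras of vector fields and actions of group schemes of height one (\cite{DG}, Chapter II, \S7).

A regular genus-zero curve is a plane conic, and a regular genus-one curve has trivial dualizing sheaf (\cite{S22}, Proposition 1.4). Such curves stay regular and connected over $F^\sep$, so they are geometrically irreducible and geometrically unibranch.

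Let $Y$ be a regular genus-one curve with function field $K$. Define $r=r(Y)$ by
$$
[K:FK^p]=p^{r+1}.
$$
This is the geometric generic embedding dimension (\cite{S10}, Proposition 2.1), and it vanishes if and only if $Y$ is geometrically reduced. If $r=0$ and $Y$ is not smooth, then $Y\otimes F^\alg$ is integral, unibranch and singular of genus one, so $Y$ is quasi-elliptic. Write $Z_Y$ for the regular curve with function field $FK^p$. This is the normalization of $(Y^{(p)})_\red$. Both $r(Y)$ and $Z_Y$ are compatible with separable extensions of $F$.

\begin{lemma}
\label{duality}
Let $C$ be a genus-one curve with $\omega_C\simeq\O_C$. Then $h^1(\O_X)=0$ for every closed subscheme $X\subsetneqq C$. If $C$ is not regular, the same holds for the normalization $X$ of $C_\red$.
\end{lemma}

\begin{proof}
In both cases the morphism $f:X\to C$ induces a surjection $H^1(\O_C)\to H^1(\O_X)$. Suppose it is non-zero. By Serre duality the map $\Hom(f_*\O_X,\O_C)\to\Hom(\O_C,\O_C)=F$ is non-zero, so $\O_C\to f_*\O_X$ is split injective. This is absurd in the first case. In the second case a complement has finite length, hence vanishes, and $C=X$ is regular.
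\end{proof}

The next formula is well known over perfect fields (\cite{Ekedahl}, Corollary 3.4). We include a proof for our setting.

\begin{lemma}
\label{canonical}
Let $\pi:Y\to Y'$ be a finite morphism of regular integral curves whose function fields satisfy $K^p\subset K'\subset K$. Then $\Omega^1_{Y/Y'}$ is locally free, and its dual satisfies
$$
(p-1)\deg(\Theta_{Y/Y'})=\deg(\omega_Y)-[K:K']\deg(\omega_{Y'}).
$$
\end{lemma}

\begin{proof}
Let $A\subset B$ be the local rings at corresponding closed points. The ramification index is $1$ or $p$. Lift a $p$-basis of the residue field extension to $B$, and in the ramified case add a uniformizer. Nakayama's Lemma and a comparison of ranks give $B=A[T_1,\ldots,T_n]/(T_j^p-a_j)$. So $\Omega^1_{B/A}$ is free, and $B\otimes_AB=B[\tau_1,\ldots,\tau_n]/(\tau_j^p)$, with diagonal ideal $J=(\tau_1,\ldots,\tau_n)$.

The annihilator of $J$ is $J^{n(p-1)}$, which is canonically $\det(J/J^2)^{\otimes(p-1)}$. Under $B\otimes_AB=\Hom_A(\omega_{B/A},B)$, where $\omega_{B/A}=\Hom_A(B,A)$, this annihilator is also $\Hom_B(\omega_{B/A},B)$. Thus $\omega_{Y/Y'}=\det(\Theta_{Y/Y'})^{\otimes(p-1)}$, and we take degrees.
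\end{proof}

\begin{proposition}
\label{many fields}
Let $Y$ be a regular non-smooth genus-one curve, and $r=r(Y)$. Then $Z_Y$ has genus zero, $p\leq 3$, and $h^0(\Theta_Y)\geq 2p^{r+1}/(p-1)$.
\end{proposition}

\begin{proof}
The curve $Y^{(p)}$ is not regular (\cite{EGA}, Chapter 0, Theorem 22.5.8). So $Z=Z_Y$ has $h^1(\O_Z)=0$ by Lemma \ref{duality}, and $h^0(\O_Z)=1$ because $Y$ dominates $Z$. Every $F$-derivation kills $FK^p$, hence $\Theta_Y=\Theta_{Y/Z}$. Lemma \ref{canonical} gives $(p-1)\deg(\Theta_Y)=2p^{r+1}$. Thus $p-1$ divides $2$, and Riemann--Roch gives $h^0(\Theta_Y)\geq\deg(\Theta_Y)$.
\end{proof}

\begin{lemma}
\label{torsor invariants}
Let $Y\to Y'$ be a $G$-torsor between regular genus-one curves, one of which is not smooth. Assume that $G$ has order $p^s$, and is either $\alpha_p$ or a twisted form of $\mu_p^s$. Then both curves are non-smooth, the map $Z_Y\to Z_{Y'}$ is an isomorphism, and $r(Y)=r(Y')+s$.
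\end{lemma}

\begin{proof}
We may assume that $F$ is separably closed. By Lemma \ref{duality}, the curve $Y$ is non-smooth if and only if the normalization of $(Y\otimes F^\alg)_\red$ has genus zero, and likewise for $Y'$. These normalizations are related by a purely inseparable morphism, so they have the same genus. Hence both curves are non-smooth.

The genus-zero curve $Z'=Z_{Y'}$ has $H^1(\O_{Z'})=0$ and torsion-free Picard group. The exact sequences defining $\alpha_p$ and $\mu_p$ show that the pullback of the torsor $Y^{(p)}\to Y'^{(p)}$ to $Z'$ has the form $Z'\times T$, for some torsor $T$ over $F$. We obtain a morphism $Z_Y\to T$, so $T$ has a rational point. Consequently $Z'\to Y'^{(p)}$ lifts to $Y^{(p)}$. Looking at the residue fields of the generic points, we see that $Z_Y$ and $Z'$ have the same function field. The formula for $r(Y)$ follows.
\end{proof}

\begin{lemma}
\label{dichotomy}
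Let $Y$ be a regular genus-one curve and $D\neq 0$ a global vector field with $D^p=0$ or $D^p=D$. Let $\pi:Y\to Y'$ be the quotient by the corresponding action of $\alpha_p$ or $\mu_p$, and $E$ the zero divisor of $D$ as a section of the invertible sheaf $\Theta_{Y/Y'}$. Then $Y'$ is regular, and one of the following holds:
\begin{enumerate}
\item The curve $Y'$ has genus one, $E=0$, and $\pi$ is a torsor.
\item The curve $Y'$ has genus zero, and $\deg(E)=2p/(p-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The structure sheaf of $Y'$ is the kernel of $D$. So $Y'$ is normal with $h^0(\O_{Y'})=1$, and $\pi$ has degree $p$. By Lemma \ref{canonical} we have $(p-1)\deg(E)=2p(1-h^1(\O_{Y'}))$. If $E=0$, then $D:\Omega^1_{Y/F}\to\O_Y$ is surjective, so there are no geometric fixed points. The group scheme has order $p$, hence acts freely.
\end{proof}

\section{Formulation of the main results}
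\label{Formulation}

We first recall the standard models from \cite{S22}, Section 2. A \emph{truncated polynomial algebra} in $r$ variables is an algebra isomorphic to
$$
R=F[W_1,\ldots,W_r]/(W_1^p,\ldots,W_r^p).
$$
Any lift of a basis of $\maxid_R/\maxid_R^2$ can serve as the system of variables. Let $u$ be the affine coordinate on $\PP^1_R$. Let $A\subset\PP^1_R$ be either the subscheme $u^2=0$, with coordinate ring $R[\epsilon]$, or the union of the sections $0$ and $\infty$, with coordinate ring $R\times R$. Pinching along a subalgebra $\Lambda\subset\Gamma(\O_A)$ gives a curve $C$, whose functions are those on $\PP^1_R$ that restrict to $\Lambda$. One has
\begin{equation}
\label{cohomology}
H^0(\O_C)=R\cap\Lambda\quadand H^1(\O_C)=\Gamma(\O_A)/(R+\Lambda).
\end{equation}
The \emph{standard models} $C^{(i)}_{r,F,\Lambda}$ are the genus-one curves that arise when $R\cap\Lambda=F$ and $\Lambda$ has one of the following forms:
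\begin{itemize}
\item For $0\leq i\leq r$ we have $\Lambda=L+H\epsilon\subset R[\epsilon]$. Here the subalgebra $L$ maps isomorphically onto a subalgebra of $R$ generated by $r-i$ members of a system of variables, and $H\subset R$ is an $L$-submodule with $R/H$ free of rank one.
\item For $i=(1,1)$ we have $p=2$ and $\Lambda=\Lambda'\times\Lambda''\subset R\times R$. Here each factor is generated by $r-1$ members of some system of variables.
\end{itemize}
That the generators extend to systems of variables is not spelled out in \cite{S22}. It is automatic for the models that arise there from subfields of height-one extensions, and we make it part of the definition.

For $i=0$, the algebra $\Lambda=\{f+\Delta(f)\epsilon\mid f\in R\}$ is the graph of a derivation $\Delta$ of $R$ with kernel $F$, and we write $C(R,\Delta)$ for the curve. Now consider
$$
R_r=\bigoplus_{0\leq n<p^r}Ft^{[n]},\qquad t^{[m]}t^{[n]}=\binom{m+n}{n}t^{[m+n]},\qquad \partial t^{[n]}=t^{[n-1]},
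$$
where symbols outside the given range are zero. This is a truncated polynomial algebra in the variables $t^{[p^j]}$, $0\leq j<r$. We define
$$
C_r=C(R_r,\partial).
$$

\begin{theorem}
\label{structure}
Let $Y$ be a regular non-smooth genus-one curve over $F$, and $r=r(Y)$. Set $q=3$ for $p=3$, and $q=4$ for $p=2$. Then the following holds:
\begin{enumerate}
\item There is a twisted form $G$ of $\mu_p^r$ over $F$ and a free $G$-action on $Y$ whose quotient is quasi-elliptic.
\item The curve $Y$ is a twisted form of $C_r$.
\item The conic $Z_Y$ is smooth, and $Y^{(q)}$ is isomorphic to a standard model with $i=0$. For $r\geq 1$ we have $Y^{(qp^{r-1})}\simeq C_r$.
\end{enumerate}
\end{theorem}

The smoothness of $Z_Y$ means that Tanaka's Frobenius length of geometric non-normality equals one. For $p=2$, his genus change formula (\cite{Tanaka}, Theorem 1.2) bounds it by two.

\begin{theorem}
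\label{existence}
The curve $C_r$ has a regular twisted form over $F$ if and only if $p\leq3$ and $\pdeg(F)\geq r+1$.
\end{theorem}

The element $\sigma=(W_1\cdots W_r)^{p-1}$ spans the socle of $R$, so it lies in every non-zero ideal. Call $\Lambda$ \emph{non-degenerate} if $\sigma\epsilon\notin R+\Lambda$ in the case $0\leq i\leq r$, and if $\sigma\notin\Lambda'+\Lambda''$ in the case $i=(1,1)$. Call the symbol $i$ \emph{admissible} if $i=(1,1)$ or $p^i\leq 4$.

\begin{theorem}
\label{recognition}
Suppose $p\leq 3$. For a standard model $C=C^{(i)}_{r,F,\Lambda}$ the following are equivalent:
\begin{enumerate}
\item The curve $C$ is a twisted form of $C_r$.
\item The symbol $i$ is admissible, and $\omega_C\simeq\O_C$.
\item The symbol $i$ is admissible, and $\Lambda$ is non-degenerate.
\end{enumerate}
The curve $C$ has a regular twisted form over $F$ if and only if these conditions hold and $\pdeg(F)\geq r+1$. Non-degenerate $\Lambda$ exist over $\FF_p$ for all $0\leq i\leq r$, and also for $i=(1,1)$ and $r\geq 1$.
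\end{theorem}

To state the equations, suppose that $F$ is separably closed and $p\leq 3$. Each quasi-elliptic curve $Y_0$ then has a smooth rational point $\infty$, and thus a Weierstra\ss{} equation
$$
\begin{array}{lll}
y^2=x^3+a & \text{with $a\notin F^3$,} & \text{for $p=3$,}\\
y^2=x^3+ax+b & \text{with $a,b$ not both in $F^2$,} & \text{for $p=2$.}
\end{array}
$$
Conversely, these equations define quasi-elliptic curves. The group $Y_0(F)=\Pic^0(Y_0)$ is an $\FF_p$-vector space. Set $\xi=y$ for $p=3$, and $\xi=x$ for $p=2$.

Choose linearly independent points $P_j=(x_j,y_j)\in Y_0(F)$ and scalars $c_j\in F^\times$, for $1\leq j\leq r$. The function $\xi-\xi(P_j)$ has divisor $p(P_j-\infty)$. So locally on $Y_0$ we can write $c_j(\xi-\xi(P_j))=f_jh_j^p$ with a unit $f_j$ and a rational function $h_j$. The equations
$$
w_j^p=c_j(\xi-\xi(P_j))\qquad(1\leq j\leq r),
$$
read locally as $(w_j/h_j)^p=f_j$, define a $\mu_p^r$-torsor $Y(P,c)\to Y_0$.

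\begin{theorem}
\label{equations}
Let $F$ be separably closed. The regular non-smooth genus-one curves with invariant $r$ are precisely those $Y(P,c)$ that satisfy the following condition:
\begin{enumerate}
\item For $p=3$: the elements $a,c_1,\ldots,c_r\in F$ are $p$-independent.
\item For $p=2$: the vector space
$$
N=\Big\{(\lambda_1,\ldots,\lambda_r,s,t)\in F^{\oplus(r+2)}\ \Big|\ \sum_j\lambda_j\frac{dc_j}{c_j}=s\,da+t\,db\ \text{ in }\Omega^1_{F/\FF_p}\Big\}
$$
is zero, or is spanned by one vector that satisfies
$$
s^2+at^2+\sum_j\lambda_j\frac{s+tx_j}{x_j^2+a}\neq 0.
$$
\end{enumerate}
If the condition fails, $Y(P,c)$ is not regular.
\end{theorem}

\section{Nilpotent vector fields}
\label{Nilpotent}

In this section $F$ is separably closed, $Y$ is a regular non-smooth genus-one curve, and $r=r(Y)$. A vector field $D$ is \emph{nilpotent} if $D^{p^n}=0$ for some $n$.

\begin{lemma}
\label{conics}
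Let $Q$ be a regular genus-zero curve, and $\lien\subset H^0(\Theta_Q)$ a restricted subalgebra consisting of nilpotent vector fields. If $Q$ is smooth, then $\dim(\lien)\leq 2$. Otherwise $Q$ is geometrically non-reduced, and $\dim(\lien)\leq 3$.
\end{lemma}

\begin{proof}
If $Q$ is smooth, then $Q\simeq\PP^1$. Here $H^0(\Theta_Q)$ is three-dimensional and contains $u\,\partial/\partial u$, which is not nilpotent.

Suppose the conic $Q\subset\PP^2$ is not smooth. Being regular, it has no non-smooth rational point. Consider the polar form of its equation. For odd $p$, the radical of this form would yield such a point. The same happens if $p=2$ and the form is non-zero, because then the radical is one-dimensional. So $p=2$ and the equation is a linear combination of squares. Hence $Q$ is geometrically non-reduced, and $\Theta_Q=\Theta_{\PP^2}|Q$. The sheaf $\Theta_{\PP^2}(-2)$ has $h^0=h^1=0$, so $H^0(\Theta_Q)=\mathfrak{pgl}_3=\mathfrak{sl}_3$. By Engel's Theorem, $\lien$ is conjugate to an algebra of strictly triangular matrices.
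\end{proof}

\begin{proposition}
\label{nilpotent bound}
Every restricted subalgebra $\lien\subset H^0(\Theta_Y)$ consisting of nilpotent vector fields has $\dim(\lien)\leq r+5$.
\end{proposition}

\begin{proof}
We use induction on $r$, and may assume $\lien\neq0$. By Engel's Theorem the center of $\lien$ is non-zero. It is stable under the $p$-map, so it contains some $D\neq 0$ with $D^p=0$. Let $\pi:Y\to Y'$ and $E$ be as in Lemma \ref{dichotomy}, and write $K'\subset K$ for the function fields. Since $\lien$ commutes with $D$, it stabilizes $\O_{Y'}$. We get a restricted homomorphism
$$
\rho:\lien\longrightarrow H^0(\Theta_{Y'}),
$$
whose image consists of nilpotent vector fields.

An element of $\Ker(\rho)$ is a $K'$-derivation of $K$, hence of the form $fD$ with $\operatorname{div}(f)+E\geq 0$. From $0=[D,fD]=D(f)D$ we get $f\in K'$. Thus $\Ker(\rho)$ embeds into $H^0(Y',\O_{Y'}(E'))$, where $E'$ is the largest divisor with $\pi^*E'\leq E$.

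If $Y'$ has genus one, then $E'=0$ and $\dim\Ker(\rho)\leq1$. By Lemma \ref{torsor invariants} the curve $Y'$ is non-smooth with $r(Y')=r-1$. So this case does not occur for $r=0$, and otherwise the induction hypothesis gives $\dim(\lien)\leq 1+(r+4)$.

If $Y'$ has genus zero, then $\deg(E')\leq 2/(p-1)\leq 2$, so $\dim\Ker(\rho)\leq 3$. Now apply Lemma \ref{conics}. For smooth $Y'$ we get $\dim(\lien)\leq 5$. Otherwise $\dim(\lien)\leq 6$, and $Y'$ is geometrically non-reduced. Then so is $Y$, whence $r\geq 1$.
\end{proof}

\section{Quasi-elliptic quotients}
\label{Quotients}

Let $Y$ be a regular non-smooth genus-one curve over an arbitrary field $F$. A global vector field is an $F$-linear endomorphism of $\O_Y$, so it acts on the line $H^1(\O_Y)$. Let
$$
\lieg_0\subset H^0(\Theta_Y)
$$
be the kernel of this action. It is a restricted ideal of codimension at most one, and its formation commutes with field extensions.

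Set $n=\dim(\lieg_0)$. For $D\in\lieg_0$, let $V_m$ be the span of the $D^{p^j}$ with $j\geq m$. These are commutative restricted subalgebras, and $V_{m+1}$ is spanned by the $p$-th powers from $V_m$. So the descending chain is constant from $m=n$ on. Put $\liet(D)=V_n$. It is non-zero if $D$ is not nilpotent. Its $p$-map is semilinear with spanning image, so $\liet(D)\otimes F^\sep$ has a basis of vectors fixed by the $p$-map. In other words, $\liet(D)$ is the Lie algebra of a twisted form of some $\mu_p^s$.

\begin{lemma}
\label{tori act freely}
Let $G$ be a twisted form of $\mu_p^s$ acting faithfully on $Y$, with Lie algebra contained in $\lieg_0$. Then the action is free, and $Y/G$ is a regular non-smooth genus-one curve with $r(Y/G)=r(Y)-s$.
\end{lemma}

\begin{proof}
We may assume that $F$ is separably closed. For each subgroup scheme $G'\subset G$, the structure sheaf of $Y/G'$ is the weight-zero summand of $\O_Y$. Since $G'$ acts trivially on $H^1(\O_Y)$, the quotient has genus one. By Lemma \ref{dichotomy}, every $\mu_p\subset G$ acts freely. Each non-trivial subgroup scheme of $G\otimes F^\alg$ contains the base-change of such a $\mu_p$, so all geometric stabilizers are trivial. Thus $Y\to Y/G$ is a torsor, and $Y/G$ is regular by faithful flatness. Now apply Lemma \ref{torsor invariants}.
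\end{proof}

\begin{lemma}
\label{composition}
Let $F$ be separably closed, and $X_0$ a twisted form of $C_0$. Let $X_1\to X_0$ be a $\mu_p^s$-torsor with $h^0(\O_{X_1})=1$, and $X_2\to X_1$ a $\mu_p^t$-torsor. Then $X_2\to X_0$ admits the structure of a $\mu_p^{s+t}$-torsor.
\end{lemma}

\begin{proof}
It suffices to show that each $\mu_p$-torsor over $X_1$ is a pullback from $X_0$. The $\O_{X_0}$-module $\O_{X_1}$ is a sum of invertible sheaves of degree zero, one of which is $\O_{X_0}$. So $X_1$ has genus one, and $H^1(\O_{X_0})\to H^1(\O_{X_1})$ is bijective. The homomorphism $\Pic^0_{X_0}\to\Pic^0_{X_1}$ of smooth connected groups is therefore \'etale and surjective. Since $F$ is separably closed, it is surjective on rational points, and these are represented by invertible sheaves.

A $\mu_p$-torsor over $X_1$ is given by an invertible sheaf $\mathscr{M}$ and a trivialization of $\mathscr{M}^{\otimes p}$. As $X_1$ is geometrically irreducible, $\mathscr{M}$ lies in $\Pic^0$ (\cite{BLR}, Section 9.2, Corollary 13). So it is the pullback of some $\mathscr{L}\in\Pic^0(X_0)$. The group scheme $\Pic^0_{X_0}$ is a twisted form of $\GG_a$, hence $\mathscr{L}^{\otimes p}$ is trivial. Any two trivializations of $\mathscr{M}^{\otimes p}$ differ by a scalar from $F^\times$, so the given one is a pullback as well.
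\end{proof}

\begin{proposition}
\label{quotient}
The curve $Y$ is a torsor over a quasi-elliptic curve, with respect to a twisted form of $\mu_p^r$, where $r=r(Y)$.
\end{proposition}

\begin{proof}
Suppose first that $F$ is separably closed. We use induction on $r$, the case $r=0$ being clear. For $r\geq 1$, Proposition \ref{many fields} gives $p\leq 3$ and
$$
\dim(\lieg_0)\geq \frac{2p^{r+1}}{p-1}-1\geq 2^{r+2}-1>r+5.
$$
By Proposition \ref{nilpotent bound}, some $D\in\lieg_0$ is not nilpotent. Lemma \ref{tori act freely}, applied to $\liet(D)$, makes $Y$ a $\mu_p^s$-torsor with $s\geq 1$ over a regular non-smooth genus-one curve with invariant $r-s$. The induction hypothesis and Lemma \ref{composition} finish this case.

Now let $F$ be arbitrary. Consider the open subscheme of the affine space $\lieg_0$ on which
$$
D^{p^n},D^{p^{n+1}},\ldots,D^{p^{n+r-1}}
$$
are linearly independent. We claim that it is non-empty. Over $F^\sep$ we have found a free action of $\mu_p^r$. The quotient has genus one, so the action on $H^1(\O_Y)$ is trivial. Hence there are commuting, linearly independent $D_1,\ldots,D_r\in\lieg_0\otimes F^\sep$ with $D_j^p=D_j$. For $\FF_p$-linearly independent scalars $\lambda_j$, the Moore determinant shows that $\sum\lambda_jD_j$ lies in our open set.

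The field $F$ is imperfect, hence infinite, so the open set contains a rational point $D$. Then $s=\dim\liet(D)\geq r$. By Lemma \ref{tori act freely}, the corresponding group scheme acts freely, and the quotient is a regular non-smooth genus-one curve with invariant $r-s\geq 0$. Thus $s=r$, and the quotient is quasi-elliptic.
\end{proof}

\section{Derivations on Artin rings}
\label{Derivations}

We next study torsors over $C_0$. Let $L$ be a truncated polynomial algebra in $s$ variables, with maximal ideal $\maxid$, and let $\Delta$ be an $F$-derivation of $L$. The pair $(L,\Delta)$ is \emph{simple} if $0$ and $L$ are the only $\Delta$-stable ideals. This property is unchanged if $\Delta$ is multiplied by a unit.

Clearly $(R_s,\partial)$ is simple. For a second example, take an additive subgroup $\Gamma\subset F$ of order $p^s$. Its group algebra $F[\Gamma]$, with basis $e_\gamma$, carries the derivation $\Delta_\Gamma(e_\gamma)=\gamma e_\gamma$. This pair is simple, because a non-zero stable ideal contains an eigenvector, and the $e_\gamma$ are units.

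The next two statements are an explicit form of the uniqueness of Zassenhaus algebras (\cite{Ree}, \cite{Wilson}).

\begin{lemma}
\label{characteristic polynomial}
For a simple pair $(L,\Delta)$, the characteristic polynomial of $\Delta$ is additive, and it determines the pair up to isomorphism.
\end{lemma}

\begin{proof}
The $s+1$ derivations $\Delta^{p^j}$, $0\leq j\leq s$ induce linear forms on $\maxid/\maxid^2$, which must be dependent. So there is a monic additive polynomial $Q$ of degree at most $p^s$ such that $Q(\Delta)$ takes values in $\maxid$. These values generate a $\Delta$-stable ideal, whence $Q(\Delta)=0$.

Write $f(0)$ for the class of $f\in L$ modulo $\maxid$. The Taylor map
$$
L\longrightarrow\prod_{n\geq0}Ft^{[n]},\qquad f\longmapsto\sum_n(\Delta^nf)(0)\,t^{[n]}
$$
is a homomorphism to the algebra of divided power series that carries $\Delta$ to $\partial$. Its kernel is stable, hence zero. Its image lies in $\Ker Q(\partial)$. This is the solution space of a linear recursion, so it has dimension $\deg(Q)$, and $\partial$ has characteristic polynomial $Q$ on it. Since $\dim(L)=p^s$, we get $(L,\Delta)\simeq(\Ker Q(\partial),\partial)$.
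\end{proof}

\begin{proposition}
\label{normal form}
Let $(L,\Delta)$ be simple. Suppose the characteristic polynomial of $\Delta$ has the form
$$
Q(z)=\sum_{j=0}^s(c_jz)^{p^{s-j}}\qquad\text{with $c_j\in F$ and $c_0=1$,}
$$
which is automatic if $F$ is perfect. Then $(L,\Delta)\simeq(R_s,g^{-1}\partial)$, for the unit $g=\sum_{j=0}^sc_jt^{[p^j-1]}$.
\end{proposition}

\begin{proof}
It suffices to compute the characteristic polynomial of $g^{-1}\partial$. For a multiplication operator $f$, Jacobson's formula reads $(\partial+f)^p=\partial^p+f^p+\partial^{p-1}(f)$. Iteration gives
$$
(\partial+f)^{p^s}=\partial^{p^s}+\sum_{j=0}^s\big(\partial^{p^j-1}f\big)^{p^{s-j}}.
$$
We apply this on $R_s[z]$, with $f=-zg$. Here $\partial^{p^s}=0$. The difference $\partial^{p^j-1}(g)-c_j$ lies in the maximal ideal, so its $p$-th power vanishes, and for $j=s$ it is zero. Therefore $(zg-\partial)^{p^s}$ is multiplication by $Q(z)$ on a free $F[z]$-module of rank $p^s$. Taking determinants and $p^s$-th roots, we get $\det(zg-\partial)=Q(z)$. Finally $\det(g)=1$, because $g$ is unipotent.
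\end{proof}

The link to our curves is that the coordinate change $u\mapsto g^{-1}u$ on $\PP^1_R$ gives
\begin{equation}
\label{rescaling}
C(R,\Delta)\simeq C(R,g\Delta)\qquad\text{for all $g\in R^\times$.}
\end{equation}

\begin{proposition}
\label{torsors over cusp}
Let $G$ be a twisted form of $\mu_p^r$, and $C\to C_0$ a $G$-torsor with $h^0(\O_C)=1$ that becomes trivial on the normalization $\PP^1$. Then $C\simeq C(R,\Delta)$, where $R$ has $r$ variables and $(R,\Delta)$ is simple over every extension field.
\end{proposition}

\begin{proof}
The ring $R=\Gamma(\O_G)$ is a truncated polynomial algebra in $r$ variables, and the pullback of the torsor is $\PP^1_R$. The curve $C_0$ is the pinching of $\PP^1$ along $F\subset F[\epsilon]$. By flatness, $C$ is the pinching of $\PP^1_R$ along the coordinate ring $\Lambda\subset R[\epsilon]$ of the fiber over the cusp, and $\Lambda\otimes F[\epsilon]=R[\epsilon]$. Thus $\Lambda$ is the graph of a derivation $\Delta$, which commutes with the $G$-action.

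Over a separably closed extension field, $R$ becomes the group algebra of the character group of $G$. Then $\Delta(e_\chi)=\lambda(\chi)e_\chi$ for some additive function $\lambda$. By \eqref{cohomology} the kernel of $\Delta$ is one-dimensional, so $\lambda$ is injective. Hence $\Delta=\Delta_\Gamma$, where $\Gamma$ is the image of $\lambda$. Simplicity descends along field extensions, and the assertion follows.
\end{proof}

\begin{corollary}
\label{uniqueness}
Over an algebraically closed field $k$, the curve $C_r$ is a $\mu_p^r$-torsor over $C_0$, and every $\mu_p^r$-torsor $C$ over $C_0$ with $h^0(\O_C)=1$ is isomorphic to $C_r$ as a $k$-scheme. In particular, each regular non-smooth genus-one curve with invariant $r$ is a twisted form of $C_r$.
\end{corollary}

\begin{proof}
All $\mu_p^r$-torsors on $\PP^1_k$ are trivial. So $C\simeq C_r$ by Propositions \ref{torsors over cusp} and \ref{normal form}, together with \eqref{rescaling}. Such torsors exist: take $r$ elements of $\Pic^0(C_0)=k$ that are linearly independent over $\FF_p$. The last assertion follows from Proposition \ref{quotient}.
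\end{proof}

\section{Constructions of regular torsors}
\label{Constructions}

Our first construction raises $r$ by one, at the cost of one transcendental parameter.

\begin{proposition}
\label{tower}
Let $Y$ be a regular non-smooth genus-one curve over $F$, and $t$ an indeterminate. Then there is an $\alpha_p$-torsor $Y^+\to Y\otimes F(t)$ such that $Y^+$ is a regular non-smooth genus-one curve with $r(Y^+)=r(Y)+1$.
\end{proposition}

\begin{proof}
Choose a \v{C}ech cocycle $(h_{jl})$ on an affine open covering that represents a non-zero class in $H^1(\O_Y)$. The absolute Frobenius of $Y$ factors over the genus-zero curve $Z_Y$, so it kills this class. Write $h_{jl}^p=f_j-f_l$. Let $V\to Y$ be the affine line bundle with fiber coordinates $z_j$, glued by $z_j-z_l=h_{jl}$. The scheme $V$ is regular, and $t=z_j^p-f_j$ is a global function on it. The generic fiber $Y^+$ of $t:V\to\mathbb{A}^1$ is regular, and it is the $\alpha_p$-torsor over $Y\otimes F(t)$ given by $z_j^p=f_j+t$.

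The degree in $z_j$ filters $\O_{Y^+}$, with trivial invertible sheaves as subquotients. So $\chi(\O_{Y^+})=0$. Suppose there is a global function of degree $d$ with $1\leq d<p$. Its leading coefficient is a constant $c\neq0$, and its next coefficients exhibit $d\cdot c\cdot h_{jl}$ as a coboundary, which is a contradiction. Thus $Y^+$ has genus one, and Lemma \ref{torsor invariants} gives the remaining assertions.
\end{proof}

Now let $F$ be separably closed, and consider the torsors $Y(P,c)\to Y_0$ from Section \ref{Formulation}. For the rest of this section all differentials are taken over $\FF_p$. For a regular local $\FF_p$-algebra $B$ with residue field $\kappa$, the map $\maxid_B/\maxid_B^2\to\Omega^1_B\otimes\kappa$ is injective, because $\kappa$ is separable over $\FF_p$. This yields the usual Jacobian criterion: elements of $\maxid_B$ are part of a regular system of parameters if and only if their differentials are linearly independent in $\Omega^1_B\otimes\kappa$.

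In particular, the differential of the Weierstra\ss{} equation vanishes nowhere on $Y_0$. So $\Omega^1_{Y_0}$ is locally a direct summand of a free module, and identities in it can be checked at the generic point. The rational forms
$$
\theta_j=\dlog\big(c_j(\xi-\xi(P_j))\big)
$$
are locally equal to $\dlog(f_j)$ for the units $f_j$, hence are global sections of $\Omega^1_{Y_0}$. The torsor is locally defined by the equations $T_j^p-f_j$, with differentials $-f_j\theta_j$. We conclude:

\begin{lemma}
\label{jacobian}
The scheme $Y(P,c)$ is regular if and only if $\theta_1,\ldots,\theta_r$ are linearly independent in the fiber of $\Omega^1_{Y_0}$ at every closed point.
\end{lemma}

\begin{proposition}
\label{regularity}
The scheme $Y(P,c)$ is regular if and only if the condition in Theorem \ref{equations} holds.
\end{proposition}

\begin{proof}
Note that $\Omega^1_F$ injects into the fiber of $\Omega^1_{Y_0}$ at the smooth point $\infty$.

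Suppose $p=3$. On the affine part, $\Omega^1_{Y_0}$ is generated by $\Omega^1_F$, $dx$ and $dy$, subject to the relation $y\,dy+da=0$. The form $dy=-da/y$ vanishes at $\infty$. We have $y_j\neq 0$ and $y_j\,dy_j+da=0$, so $dy_j=y\,dy/y_j$. This gives
$$
\theta_j=\dlog(c_j)-dy/y_j.
$$
A linear combination $\sum\lambda_j\theta_j$ vanishes at an affine point with coordinate $y=v$ if and only if there is a scalar $s$ with
$$
\sum\lambda_j\dlog(c_j)=s\,da\quadand -\sum\lambda_j/y_j=sv.
$$
It vanishes at $\infty$ if and only if $\sum\lambda_j\dlog(c_j)=0$. If $da,dc_1,\ldots,dc_r$ are independent, either condition forces all $\lambda_j=0$. Otherwise there is a relation $\sum\lambda_j\dlog(c_j)=s\,da$ over $F$, in which some $\lambda_j\neq0$ because $da\neq 0$. For $s=0$ the $\theta_j$ are dependent at $\infty$. For $s\neq0$ they are dependent at the point with $v=-s^{-1}\sum\lambda_j/y_j$.

Suppose $p=2$. Set $\eta_1=dx$ and $\eta_2=x\,dx+da$. On the affine part, $\Omega^1_{Y_0}$ is generated by $\Omega^1_F$, $\eta_1$, $\eta_2$ and $dy$, subject to the relations
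$$
x\eta_1+\eta_2+da=0\quadand a\eta_1+x\eta_2+db=0.
$$
These are independent at every point, because $Y_0$ is regular. The forms
$$
\eta_1=\frac{x\,da+db}{x^2+a}\quadand\eta_2=\frac{a\,da+x\,db}{x^2+a}
$$
vanish at $\infty$. The rational point $P_j$ is smooth, so $n_j=x_j^2+a$ is non-zero, and $n_j\,dx_j=x_j\,da+db$. Eliminating $da$ and $db$, we get $n_j\,d(x+x_j)=(x+x_j)(x_j\eta_1+\eta_2)$, and thus
$$
\theta_j=\dlog(c_j)+(x_j\eta_1+\eta_2)/n_j.
$$
Define linear maps $\alpha,\beta:N\to F^{\oplus2}$ by
$$
\alpha(\lambda,s,t)=\Big(at+\sum\lambda_jx_j/n_j,\ s+\sum\lambda_j/n_j\Big)\quadand\beta(\lambda,s,t)=(s,t).
$$
At an affine point with $x=v$, the combination $\sum\lambda_j\theta_j$ equals $s$ times the first relation plus $t$ times the second if and only if $(\lambda,s,t)$ lies in the scalar extension of $N$ and is killed by $\alpha-v\beta$. Such a vector is non-zero if and only if $\lambda\neq0$. Likewise, dependencies at $\infty$ correspond to non-zero vectors in $\Ker(\beta)$.

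Hence $Y(P,c)$ is regular if and only if $v_0\alpha+v_1\beta$ is injective on $N\otimes F^\alg$ for every $(v_0:v_1)\in\PP^1(F^\alg)$. This holds for $N=0$. It fails for $\dim(N)>2$, and also for $\dim(N)=2$, because the determinant has a zero on $\PP^1$. For $\dim(N)=1$ it says that the values of $\alpha$ and $\beta$ on a generator are linearly independent. Their determinant is the expression in Theorem \ref{equations}.
\end{proof}

\section{Analysis of the standard models}
\label{Standard}

In this section the ground field $k$ is algebraically closed, of characteristic $p\leq 3$. We begin with three genus-one curves.

\begin{lemma}
\label{small models}
For $p=3$, the curve $V_+(z^3)\subset\PP^2$ is isomorphic to $C_1$. For $p=2$, the curve $V_+(z^2)\subset\PP(1,1,2)$, where $z$ has weight two, is isomorphic to $C_1$, and $V_+(z_1^2,z_2^2)\subset\PP^3$ is isomorphic to $C_2$.
\end{lemma}

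\begin{proof}
Write $x,y$ for the remaining coordinates. Over the rational function field $k(a,b,c,d)$, the three curves have the twisted forms
$$
z^3=ax^3+by^3;\qquad z^2=ax^4+by^4;\qquad z_1^2=ax^2+by^2,\quad z_2^2=cx^2+dy^2.
$$
On the charts $x=1$ and $y=1$ one can solve each equation for one parameter. So the coordinate rings are localizations of polynomial rings, and the twisted forms are regular. Their invariants are $r=1,1,2$. Corollary \ref{uniqueness} gives the isomorphisms over some extension field, and by the Nullstellensatz they exist over $k$.
\end{proof}

\begin{proposition}
\label{sufficient}
If $i$ is admissible and $\Lambda$ is non-degenerate, then $C=C^{(i)}_{r,k,\Lambda}$ is isomorphic to $C_r$.
\end{proposition}

\begin{proof}
We shall exhibit $C$ as a $\mu_p^s$-torsor over a curve $M\simeq C_{r-s}$. This suffices, by Lemma \ref{composition} and Corollary \ref{uniqueness}. We use the following consequence of Proposition \ref{normal form}: after multiplying $\Delta$ by a unit, any simple pair $(L,\Delta)$ is isomorphic to some $(k[\Gamma],\Delta_\Gamma)$.

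\emph{The case $0\leq i\leq r$.} Identify $L$ with its image in $R$, and write $R=L[w_1,\ldots,w_i]/(w_j^p)$. Choose an $L$-linear surjection $\psi:R\to L$ with kernel $H$. The copy of $L$ inside $R[\epsilon]$ is the graph of a derivation $L\to R$. Composing this with $\psi$ gives a derivation $\Delta$ of $L$ such that
$$
\Lambda=\{a+b\epsilon\mid a\in L,\ b\in R,\ \psi(b)=\Delta(a)\}.
$$
Here $\Ker(\Delta)=R\cap\Lambda=k$. Non-degeneracy means that $\psi^{-1}(\Delta L)$ does not contain $\sigma$, so it contains no non-zero ideal of $R$. If $J\subsetneqq L$ is a $\Delta$-stable ideal, then $\Delta$ is injective on $J$, so $\psi(JR)\subset J=\Delta J$, and therefore $J=0$. Thus $(L,\Delta)$ is simple.

Set $w=(w_1\cdots w_i)^{p-1}$, and let $\psi_0:R\to L$ extract the coefficient of $w$. It generates the $R$-module $\Hom_L(R,L)$, so $\psi(b)=\psi_0(hb)$ for some $h\in R$. This $h$ is a unit, because $\psi(\sigma)\neq0$. Replacing $u$ by $h^{-1}u$, we achieve $\psi=\psi_0$. Replacing $u$ by $g^{-1}u$ with $g\in L^\times$ then changes $\Delta$ to $g\Delta$. So we may assume $(L,\Delta)=(k[\Gamma],\Delta_\Gamma)$.

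Give $u$ and the $w_j$ degree zero. Then $\O_C$ is $\Gamma$-graded. It locally contains a unit of each degree $\gamma$, namely $e_\gamma(1+\gamma wu)$ near $u=0$, and $e_\gamma$ elsewhere. So $C$ is a $\mu_p^{r-i}$-torsor over the curve $M$ defined by the degree-zero part. For $i=0$ we have $M=C_0$. The other cases appear in the table below.

\emph{The case $i=(1,1)$.} The algebras $\Lambda'$ and $\Lambda''$ are the kernels of partial derivatives $D'$ and $D''$, with respect to two systems of variables. Both derivations have square zero. Let $I\subset\maxid_R$ be an ideal stable under both. Then $I\cap\Lambda'$ and $I\cap\Lambda''$ have dimension at least $\dim(I)/2$, and their intersection is zero. So $I\subset\Lambda'+\Lambda''$, and non-degeneracy gives $I=0$. In particular, a derivation with values in $\maxid_R$ that commutes with $D'$ and $D''$ is zero.

Consider the non-zero linear forms on $\maxid_R/\maxid_R^2$ induced by $D'$ and $D''$. Suppose first that they are proportional. After scaling, $D=D'+D''$ takes values in $\maxid_R$. So does $D^2=[D',D'']$, which commutes with $D'$ and $D''$ because their squares vanish. Hence $D^2=0$. Now $D$ itself commutes with $D'$ and $D''$, so $D=0$. Thus $\Lambda'=\Lambda''=k$ and $R=k[w_1]/(w_1^2)$, and we set $M=C$.

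Suppose now that the forms are independent. Then there are $x\in\Lambda''\cap\maxid_R$ and $y\in\Lambda'\cap\maxid_R$ such that $D'x$ and $D''y$ are units. Dividing the derivations by these units, we get $D'x=D''y=1$, and the squares still vanish. We have $R=\Lambda'\oplus\Lambda'x$. Write $D''|\Lambda'=D_0+xD_1$, with derivations $D_0,D_1$ of $\Lambda'$. Then
$$
D_0^2=0,\quad [D_0,D_1]=0,\quad D_0y=1,\quad D_1y=0.
$$
So $\Lambda'=L\oplus Ly$ for $L=\Ker(D_0)$, and $D_1$ restricts to a derivation $\Delta$ of $L$. Here $L\simeq R/(x,y)$ is a truncated polynomial algebra in $r-2$ variables. Furthermore
\begin{equation}
\label{two subrings}
\Lambda'=L\oplus Ly\quadand\Lambda''=Lx\oplus\{a+xy\Delta(a)\mid a\in L\},
\end{equation}
because $D''$ kills the latter space and the dimensions agree. A $\Delta$-stable ideal of $L$ generates an ideal of $R$ stable under $D'$ and $D''$, so $(L,\Delta)$ is simple. The description \eqref{two subrings} is unchanged if $(x,\Delta)$ is replaced by $(g^{-1}x,g\Delta)$ with $g\in L^\times$. Thus we may again assume $(L,\Delta)=(k[\Gamma],\Delta_\Gamma)$. Giving $u,x,y$ degree zero and using the units $e_\gamma$ and $e_\gamma(1+\gamma xy)$, we see that $C$ is a $\mu_p^{r-2}$-torsor over the curve $M$ defined by the degree-zero part.

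The table lists the coordinate rings of the two charts of $M$, together with a closed embedding:
$$
\begin{array}{lllll}
\toprule
p & i & u\neq\infty & u\neq 0 & \text{embedding}\\
\midrule
3 & 1 & k[u,uw_1] & k[u^{-1},w_1] & (u:1:uw_1)\\
2 & 1 & k[u,u^2w_1] & k[u^{-1},w_1] & (u:1:u^2w_1)\\
2 & (1,1),\ r=1 & k[u,uw_1] & k[u^{-1},u^{-1}w_1] & (u:1:uw_1)\\
2 & 2 & k[u,uw_1,uw_2] & k[u^{-1},w_1,w_2] & (u:1:uw_1:uw_2)\\
2 & (1,1),\ r\geq2 & k[u,ux,y] & k[u^{-1},x,u^{-1}y] & (u:1:ux:y)\\
\bottomrule
\end{array}
$$
The target is $\PP^2$ in the first row, $\PP(1,1,2)$ in the next two, and $\PP^3$ in the last two. In each case the image is one of the curves from Lemma \ref{small models}.
\end{proof}

\begin{proposition}
\label{necessary}
Let $C=C^{(i)}_{r,k,\Lambda}$. If $\omega_C\simeq\O_C$, then $\Lambda$ is non-degenerate. If $C\simeq C_r$, then $i$ is admissible.
\end{proposition}

\begin{proof}
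Both assertions are clear for $r=0$, so let $r\geq1$. If $\Lambda$ is degenerate, then $\sigma\Gamma(\O_A)\subset R+\Lambda$. Pinching $\PP^1_{R/\sigma R}$ along the image of $\Lambda$ gives a closed subscheme $X\subsetneqq C$. As in \eqref{cohomology}, it has
$$
H^1(\O_X)=\Gamma(\O_A)/(R+\Lambda+\sigma\Gamma(\O_A))=H^1(\O_C)\neq0.
$$
By Lemma \ref{duality}, the sheaf $\omega_C$ is not trivial.

By Corollary \ref{uniqueness}, the curve $C_r$ is a $\mu_p^{r-1}$-torsor over $C_1$, which is locally planar by Lemma \ref{small models}. So its local rings at closed points have embedding dimension at most $r+1$. For $0\leq i\leq r$, the $L$-module $H$ is free of rank $p^i-1$, so $\Lambda=L\oplus H\epsilon$ has embedding dimension $(r-i)+(p^i-1)$. It is a quotient of a local ring of $C$. Thus $C\simeq C_r$ implies $p^i\leq i+2$, whence $p^i\leq4$.
\end{proof}

\section{Proof of the main results}
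\label{Proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Recall from Proposition \ref{many fields} that $p\leq3$. Assertion (i) is Proposition \ref{quotient}, and (ii) is contained in Corollary \ref{uniqueness}.

For (iii), set $Y_0=Y/G$. By Lemma \ref{torsor invariants}, the conic $Z=Z_Y$ equals $Z_{Y_0}$. It is regular and geometrically reduced, hence smooth by Lemma \ref{conics}. So the normalization $Z\to Y_0^{(p)}$ is a twisted form of $\PP^1\to C_0$. In other words, $Y_0^{(p)}$ is obtained by pinching a twisted form $B\subset Z$ of $\Spec F[\epsilon]$ to a rational point. The residue field of $B$ is purely inseparable of degree at most two. Hence $B\simeq\Spec F[\epsilon]$ for $p=3$, and $B^{(2)}\simeq\Spec F[\epsilon]$ for $p=2$. A smooth conic with a rational point is a projective line, so $Y_0^{(q)}\simeq C_0$ in both cases.

The morphism $Z\to Y_0^{(p)}$ factors over $Y^{(p)}$. So the torsor $Y^{(q)}\to C_0$ becomes trivial on $\PP^1$, and Proposition \ref{torsors over cusp} gives $Y^{(q)}\simeq C(R,\Delta)$. After $r-1$ further Frobenius base-changes, the characteristic polynomial of $\Delta$ has the form required in Proposition \ref{normal form}. By \eqref{rescaling}, the curve then becomes isomorphic to $C_r$.
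\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
A regular twisted form of $C_r$ is a non-smooth genus-one curve with invariant $r$. So $p\leq3$ and $F$ is imperfect. For $r\geq1$, the bound $\pdeg(F)\geq r+1$ is \cite{S10}, Theorem 2.3.

Conversely, suppose $p\leq 3$, and let $t_0,\ldots,t_r\in F$ be $p$-independent. They are algebraically independent, and $F$ is separable over $F_0=\FF_p(t_0,\ldots,t_r)$. Start with the quasi-elliptic curve $y^2=x^3+t_0$ over $\FF_p(t_0)$ and apply Proposition \ref{tower} $r$ times. This gives a regular non-smooth genus-one curve over $F_0$ with invariant $r$. It stays regular over $F$, and is a twisted form of $C_r$ by Theorem \ref{structure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recognition}]
The three conditions can be checked over $F^\alg$. The dualizing sheaf of $C_r$ is trivial, because over some field this curve has a regular twisted form. So Proposition \ref{necessary} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and Proposition \ref{sufficient} gives (iii)$\Rightarrow$(i). The statement on regular twisted forms follows from Theorems \ref{structure} and \ref{existence}.

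For the last assertion, use the descriptions of $\Lambda$ in the proof of Proposition \ref{sufficient}, with $\psi=\psi_0$ and $(L,\Delta)=(R_s,\partial)$ for $s=r-i$ or $s=r-2$, respectively. They define standard models over $\FF_p$, and $\Lambda$ is non-degenerate because $t^{[p^s-1]}\notin\partial R_s$. For $i=(1,1)$ and $r=1$, take $\Lambda'=\Lambda''=\FF_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equations}]
A $\mu_p^r$-torsor over a quasi-elliptic curve $Y_0$ is given by invertible sheaves $\mathscr{L}_j=\O_{Y_0}(P_j-\infty)$ and trivializations of the $\mathscr{L}_j^{\otimes p}$. Its structure sheaf is the sum of the degree-zero sheaves $\bigotimes_j\mathscr{L}_j^{\otimes m_j}$ with $0\leq m_j<p$. So it has genus one if and only if the $P_j$ are linearly independent. The trivializations are unique up to scalars, so the torsors of genus one are exactly the $Y(P,c)$. By Theorem \ref{structure}, every regular non-smooth genus-one curve with invariant $r$ is among them. Conversely, a regular $Y(P,c)$ is non-smooth with invariant $r$, by Lemma \ref{torsor invariants}. Regularity is decided by Proposition \ref{regularity}.
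\end{proof}

\end{document}
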